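\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\DD{\mathbb D}
\newcommand\Escr{\mathscr E}
\newcommand\Dscr{\mathscr D}
\newcommand\Mcal{\mathcal M}
\newcommand\eps{\varepsilon}
\newcommand\del{\partial}
\newcommand\loc{\mathrm{loc}}
\newcommand\one{\mathbf 1}
\newcommand\step[1]{\par\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{Cavitating solutions to the Navier-Stokes-Korteweg system.\\
Existence from the physical energy alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Navier-Stokes-Korteweg system, on the torus or the real line, with a density that may vanish. The existence theorems of Germain and LeFloch and of Antonelli, Bresch and Spirito require a finite effective (Bresch-Desjardins) energy and a strong coercivity condition; in presence of vacuum they also require the viscosity to dominate the capillarity. We construct global weak solutions using the physical energy only. For a viscosity $\rho^\alpha$, a capillarity $\rho^\beta$ and a pressure $\rho^\gamma$, with $\alpha\ge0$ and $\gamma>1$, our theorem applies to all finite energy data with bounded density as soon as $\beta>2\alpha-4$ or $\beta\le-2$. This contains the whole strong coercivity range $2\alpha-4<\beta<2\alpha-1$ and all larger $\beta$. It contains every $\beta$ when $0\le\alpha\le1$, and in particular the model with constant coefficients. The main point is that approximate solutions cannot store energy in the vacuum. Depending on the exponents, this follows from a virial identity in the mass variable, from a Lipschitz truncation of an effective momentum potential, or from a weighted energy estimate.
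\end{abstract}

\tableofcontents

\section{Introduction and outline}

\subsection{The Navier-Stokes-Korteweg system}

Let $\DD$ be the torus $\TT=\RR/\mathbb Z$ or the line $\RR$. The density $\rho\ge0$ and the velocity $u$ of a viscous and capillary fluid obey
\begin{equation}\label{NSK}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2)_x=\sigma_x,\\
&\sigma:=\mu(\rho)u_x+K-p(\rho),\qquad
K:=\rho\kappa(\rho)\rho_{xx}+\tfrac12\big(\rho\kappa'(\rho)-\kappa(\rho)\big)\rho_x^2,
\end{aligned}
\end{equation}
with $(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)$. We call $\iota_f:=\rho f'/f$ the {\bf index} of a positive function $f(\rho)$. The constitutive functions are assumed throughout to behave like powers at small and large densities, in the following sense.
\begin{itemize}
\item[(H)] The functions $\mu,\kappa,p$ are smooth and positive on $(0,\infty)$, with $p'>0$ and $\liminf_{\rho\to\infty}\mu>0$. The indices $\iota_\mu,\iota_\kappa,\iota_p$ have finite limits $\alpha,\beta,\gamma$ as $\rho\to0$, and $\alpha_\infty,\beta_\infty,\gamma_\infty$ as $\rho\to\infty$, with $\gamma,\gamma_\infty>1$.
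\end{itemize}
Let $\psi'=\sqrt\kappa$, and set $q:=\psi(\rho)_x$ and $\ell:=\rho\sqrt\kappa$. Then
\begin{equation}\label{Kdiv}
K=\ell q_x-\tfrac12q^2=(\ell q)_x-\tfrac12(3+\iota_\kappa)\,q^2.
\end{equation}
Fix a density at infinity $\rho_\star\ge0$, with $\rho_\star=0$ on the torus. With $\Pi(\rho):=\rho\int_0^\rho p(s)s^{-2}ds$ and $\Pi_\star(\rho):=\Pi(\rho)-\Pi(\rho_\star)-\Pi'(\rho_\star)(\rho-\rho_\star)$, the physical energy and its dissipation are
$$
\Escr:=\int\Big(\tfrac12\rho u^2+\Pi_\star(\rho)+\tfrac12q^2\Big)dx,\qquad \Dscr:=\int\mu(\rho)u_x^2\,dx.
$$
We speak of {\bf finite energy data} if $\psi(\rho_0)\in H^1_\loc$ and the initial energy $\Escr_0$ is finite.

We write $f\simeq g$ if $f/g$ is bounded above and below by positive constants. By (H), we have $\Pi\simeq p$ and $p\le C(1+\Pi_\star)$, and $\Pi_\star\simeq p$ for large $\rho$.

\begin{definition}
A {\bf finite energy weak solution} is a pair $(\rho,u)$ with the following properties.
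\begin{itemize}
\item The density is continuous on $[0,\infty)\times\DD$ and bounded on bounded time intervals, and $\psi(\rho)\in H^1_\loc$ for almost every $t$.
\item The functions $u,u_x$ are locally square integrable on $\Omega:=\{\rho>0\}$. If $\mu(0+)=0$, the terms $\mu u_x$ and $\mu u_x^2$ are zero on the vacuum. If $\mu(0+)>0$, then $u,u_x$ are locally square integrable on all of $[0,\infty)\times\DD$.
\item The system \eqref{NSK} and its initial conditions hold in the sense of distributions, with $K$ given by the last expression in \eqref{Kdiv}.
\item For almost every $t$, one has $\Escr(t)+\int_0^t\Dscr\le\Escr_0$.
\end{itemize}
\end{definition}

The test functions are not required to vanish on the vacuum.

\subsection{Existence with finite physical energy}

\begin{theorem}[Weak solutions without the effective energy]\label{main}
Assume {\rm(H)} and one of the following conditions near the vacuum:
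$$
{\rm(A)}\ \int_0^1\sqrt{\kappa}\,d\rho=\infty;\qquad
{\rm(B)}\ \alpha>0\ \text{ and }\ \beta>2\alpha-4;\qquad
{\rm(C)}\ \mu(0+)\in(0,\infty).
$$
Then, on the torus and on the line with any $\rho_\star\ge0$, the system \eqref{NSK} has a global finite energy weak solution for all finite energy data with $\rho_0\in L^\infty$. Under {\rm(A)} the density is positive everywhere.
\end{theorem}

The bound on $\rho_0$ follows from $\Escr_0<\infty$ whenever $\int^\infty\sqrt{\kappa p}\,d\rho=\infty$; see Step 1 of Lemma~\ref{bounds}.

\begin{corollary}[Power laws]
Let $\mu=\mu_0\rho^\alpha$, $\kappa=\kappa_0\rho^\beta$, $p=p_0\rho^\gamma$, with $\mu_0,\kappa_0,p_0>0$, $\alpha\ge0$ and $\gamma>1$. If
$$
\beta>2\alpha-4\qquad\text{or}\qquad\beta\le-2,
$$
then all finite energy data, with $\rho_0$ bounded in case $\beta+\gamma<-2$, give rise to a global finite energy weak solution. In particular, $\beta$ is arbitrary when $0\le\alpha\le1$.
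\end{corollary}

\subsection{Comparison with earlier work}

We state the earlier results for power laws. Germain and LeFloch \cite[Theorem 1.1]{GL} assume that the effective energy of Bresch, Desjardins and Lin \cite{BDL} is finite, which means $\mu(\rho_0)\rho_0^{-3/2}\del_x\rho_0\in L^2$. They also impose their strong coercivity condition
$$
{\rm(SC)}\qquad 2\alpha-4<\beta<2\alpha-1.
$$
For $\kappa>0$ they treat positive densities when $\alpha<1/2$ or $\beta<-2$, and cavitation on the line when $\alpha>2/3$ and $2\alpha-3\le\beta<-1$.

Antonelli, Bresch and Spirito \cite{ABS}, using the truncation method of Lacroix-Violet and Vasseur \cite{LV}, extended the cavitating range on the torus to
$$
2\alpha-3\le\beta<2\alpha-1,\qquad \alpha>1/2,\qquad\beta>-2,\qquad2\gamma>\alpha,
$$
again with finite effective energy. To our knowledge this is the best previous one-dimensional result with vacuum; see the recent accounts in \cite{JP,P2}. Two questions are raised in \cite{ABS}: existence in the strip $2\alpha-4<\beta<2\alpha-3$, and existence with finite energy only.

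Theorem~\ref{main} answers the first question, and the second one for all exponents outside the sector $-2<\beta\le2\alpha-4$. It also removes the upper bound in (SC) and the relation between $\gamma$ and $\alpha$. Finally, it allows vacuum when $\alpha\le1/2$, where a finite effective energy forbids it.

Solutions in the energy space were studied earlier by Haspot \cite{H1,H2}, for small data or particular capillarity laws. Global strong solutions with positive density are constructed in \cite{BH,P1}, among others. The non-cavitating case (A) is close to these works, and the substance of our theorem lies in (B) and (C).

We do not settle the sector $-2<\beta\le2\alpha-4$; Section~\ref{sec5} describes an obstruction there. We do not consider $\kappa\equiv0$, which \cite{GL} also treats, and we make no claim of uniqueness.

\subsection{Outline of the method}

We approximate by smooth solutions with positive density (Section~\ref{sec2}). They converge strongly wherever the limit density is positive (Section~\ref{sec3}). What remains is to prevent the momentum flux $\rho u^2+\frac12(3+\iota_\kappa)q^2$ from concentrating on the vacuum, where it would act as a spurious pressure. This is done in Section~\ref{sec4}, in three regimes.

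\step{1. Comparable viscosity and capillarity: $2\alpha-4<\beta<2\alpha-2$.} A variant of the coercivity estimate of \cite{GL,ABS}, with a weight chosen so that the energy controls it, shows that the stress is small near the vacuum. A virial identity for the small scales in the mass variable then controls the kinetic energy.

\step{2. Dominant viscosity: $\beta>2\alpha-3$, $\alpha>0$.} A potential of an effective velocity is a supersolution of a degenerate heat equation. This uses the $\omega$-effective velocities of \cite{GL} and Burtea and Haspot \cite{BH}, here with $\omega$ depending on the density. The slope of the potential need not be square integrable, so we replace the potential by its inf-convolution with a cone. The inf-convolution is borrowed from viscosity solutions \cite{CIL}, and its control by a maximal function from Lipschitz truncation \cite{AF}.

\step{3. Non-degenerate viscosity.} A weighted energy shows that the absence of concentration propagates from the initial time.

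\section{Algebraic structure and approximate solutions}\label{sec2}

\subsection{The momentum potential}

Consider a smooth space-periodic solution with $\rho>0$, lifted to the line. Integrals in space are taken over one period, and $\Escr(t)+\int_0^t\Dscr=\Escr(0)$.

The mass variable is defined by $y_x=\rho$ and $y_t=-\rho u$. Thus $dy=\rho\,dx$, and $D_t=\del_t+u\del_x$ is the time derivative at fixed $y$. The {\bf momentum potential} is defined by $\Sigma_x=\rho u$ and $\Sigma_t=\sigma-\rho u^2$, that is,
$$
\Sigma_y=u,\qquad D_t\Sigma=\sigma.
$$
It increases by a constant over each period. Let $z=z(\rho)$ satisfy $z'=\sqrt{\rho\kappa}$. Then $\rho_y=q/\ell$ and $z_y=q/\sqrt\rho$, so that $(\rho u^2+q^2)dx=(u^2+z_y^2)dy$. Moreover,
\begin{equation}\label{Klag}
K=\ell\rho^{3/2}z_{yy}=(\rho\ell q)_y-\tfrac12(5+\iota_\kappa)q^2,\qquad (\rho\ell)_y=(2+\iota_\kappa/2)\,q.
\end{equation}

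We denote by $f^m$ the convolution in $y$ with a standard even mollifier supported in $[-m,m]$, and we call $[y-m,y+m]$ the {\bf cell} of $y$. If $2m$ does not exceed the mass of a period, the energy bound gives
\begin{equation}\label{holder}
|\Sigma(y)-\Sigma(y')|+|z(y)-z(y')|\le C|y-y'|^{1/2}\qquad(|y-y'|\le m).
\end{equation}

\begin{lemma}[The effective potential]\label{potential}
On an interval of densities where $\eps:=\rho^3\kappa/\mu^2<1/4$, set
$$
\mu_\pm:=\tfrac12\mu\big(1\pm\sqrt{1-4\eps}\big),\qquad\tau:=\sqrt{\mu_-/\mu_+},\qquad N':=\mu_+/\rho.
$$
Then $z'=\tau N'$, and wherever $\rho$ lies in this interval the function $W:=\Sigma+N(\rho)$ satisfies
\begin{equation}\label{Weq}
D_tW=\rho\mu_-W_{yy}+\iota_\tau\,q^2-p.
\end{equation}
The index $\iota_\tau$ has the sign of $\eps'$.
\end{lemma}

\begin{proof}
We have $\mu_++\mu_-=\mu$ and $\mu_+\mu_-=\rho\ell^2$. This gives $z'=\tau N'$ and $\mu_-=\tau\sqrt\rho\,\ell$. By \eqref{Klag}, $K=\ell\rho^{3/2}(\tau N_y)_y=\rho\mu_-N_{yy}+\iota_\tau q^2$. Since $D_tN=-\mu_+u_x$, we have $D_tW=\rho\mu_-u_y+K-p$, which is \eqref{Weq}. Finally, $\tau$ is an increasing function of $\eps$.
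\end{proof}

\begin{lemma}[Capillary multipliers]\label{multiplier}
If $g=g(\rho)\ge0$ is smooth and $\varphi=gq$, then
$$
\int K\varphi_x\,dx\le-\frac d{dt}\int\rho u\varphi\,dx+\int\rho\ell g\,u_x^2\,dx-\int\mu u_x\varphi_x\,dx.
$$
\end{lemma}

\begin{proof}
Write $\varphi=f(\rho)_x$ with $f'=g\sqrt\kappa$. Then $D_t\varphi=-(\rho f'u_x)_x-u_x\varphi$, so that $\int\rho uD_t\varphi\,dx=\int\rho^2f'u_x^2\,dx$. Therefore
$$
\frac d{dt}\int\rho u\varphi\,dx=\int\rho\ell gu_x^2\,dx-\int\sigma\varphi_x\,dx.
$$
It remains to note that $\int p\varphi_x\,dx=-\int p'f'\rho_x^2\,dx\le0$.
\end{proof}

\subsection{Approximation of the data and of the coefficients}

From now on, ``case (B)'' and ``case (C)'' mean that the condition in question holds and (A) fails. In both cases $\beta\ge-2$, and $\ell(\rho)\le C\int_{\rho/2}^\rho\sqrt\kappa\to0$ as $\rho\to0$. We split (B) into two overlapping cases:
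$$
{\rm(B1)}\quad-4<\beta-2\alpha<-2,\qquad\qquad{\rm(B2)}\quad\beta-2\alpha>-3.
$$
We may assume $\rho_0\not\equiv0$.

\step{The data.} On the line, $\rho_0$ is uniformly continuous and $\Pi_\star(\rho_0)$ is integrable, so $\rho_0\to\rho_\star$ at infinity. If $\psi(\rho_\star)$ is finite, we keep the data on $[-n,n]$. On $[n,n+1]$ we set $u_0=0$ and interpolate $\psi(\rho_0)$ linearly between its values at $n$ and $-n$. If $\psi(\rho_\star)=-\infty$, then $\rho_0>0=\rho_\star$, and we keep the data on an interval, increasing to $\RR$ with $n$, at whose ends $\rho_0$ takes equal values. In both cases we extend periodically and call $\TT_n$ the period. On the torus, $\TT_n=\TT$.

Next we replace $\rho_0$ by its maximum with a small constant, and we mollify $\psi(\rho_0)$ and $\sqrt{\rho_0}u_0$. We obtain smooth periodic data whose energies tend to $\Escr_0$. The densities $\rho_0^n$ are positive, uniformly bounded, and converge locally uniformly to $\rho_0$, and
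\begin{equation}\label{data}
\one_{\TT_n}\big(\sqrt{\rho_0^n}u_0^n,\,q_0^n\big)\to\big(\sqrt{\rho_0}u_0,\,q_0\big)\quad\text{in }L^2(\DD).
\end{equation}

We fix $m_0>0$ such that $2m_0$ is less than the mass of $\TT_n$ for all large $n$. By \eqref{holder} we may also require that $\rho(y)\ge2$ implies $\rho\ge1$ on $[y-m_0,y+m_0]$. We write $\bar f:=f^{m_0}$. Then
\begin{equation}\label{barS}
|\Sigma-\bar\Sigma|+|\bar u|+|\bar\Sigma_{yy}|\le C.
\end{equation}

\step{The coefficients.} In cases (A) and (C) they are left unchanged. In case (B) we modify them near the vacuum, in the spirit of \cite{GL,ABS}. Choose $\eta_n\to0$ with $0<\eta_n\le\min\rho_0^n$. Let $\chi_n=\chi(\rho/\eta_n)$, where $0\le\chi\le1$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define $(\mu_n,\kappa_n)$ to be $(\mu,\kappa)$ on $[\eta_n,\infty)$, with
$$
(\iota_{\mu_n},\iota_{\kappa_n})=(1-\chi_n)(\iota_\mu,\iota_\kappa)+\chi_n\,(1/4,-2).
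$$
The initial energy is not affected.

We omit the index $n$ from the coefficients and from the functions $\psi,\ell,z,N$ built on them. Unless indicated otherwise, constants do not depend on $n$, which is always taken large. All indices are uniformly bounded. In case (B) the function $\mu$ is increasing near $0$, and $\ell$ is constant on $(0,\eta_n/2]$. Hence
\begin{equation}\label{small}
\lim_{r\to0}\limsup_{n\to\infty}\ \sup_{\rho\le r}\,(\mu+\ell)=0\qquad\text{in case (B)}.
\end{equation}
The inequalities (B1) and (B2) are linear, and both hold at $(\alpha,\beta)=(1/4,-2)$. Hence there are $\rho_1,c>0$ and $s\in(1/2,1)$ such that, on $(0,\rho_1]$,
\begin{equation}\label{indices}
\begin{aligned}
&\iota_\mu\ge c,\qquad 3+\iota_\kappa\ge1/2&&\text{in case (B)},\\
&1-s\le\iota_{\mu/\ell}\le s&&\text{in case (B1)},\\
&\iota_\eps\ge c,\qquad\eps\le1/8&&\text{in cases (B2) and (C)}.
\end{aligned}
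\end{equation}

\subsection{Existence of approximate solutions}

\begin{lemma}[Bounds on the density]\label{bounds}
Let $T>0$. Every smooth positive solution of the $n$-th problem, defined on an interval $[0,T']\subset[0,T]$, satisfies $0<c(n,T)\le\rho\le\rho_{\max}(T)$.
\end{lemma}

\begin{proof}
\step{1. Upper bound by the energy.} Suppose $\int^\infty\sqrt{\kappa p}=\infty$. There is a constant $R_0$ such that $\min\rho\le R_0$, and $p\le C\Pi_\star$ on $[R_0,\infty)$. Then
$$
\int_{R_0}^{\max\rho}\sqrt{\kappa p}\,d\rho\le C\int|q|\sqrt{\Pi_\star}\,dx\le C.
$$

\step{2. Upper bound by the maximum principle.} Otherwise $\beta_\infty\le-2-\gamma_\infty<-3$, while $\alpha_\infty\ge0$. Thus $\eps\le1/8$ and $\eps'\le0$ on some interval $[\rho_2,\infty)$ with $\rho_2\ge2$. We define $N$ there by Lemma~\ref{potential} and extend it to an increasing function on $[0,\infty)$. Set
$$
X:=W-\bar\Sigma,\qquad M(t):=\max X,\qquad R(t):=\max\rho.
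$$
By \eqref{barS}, $|X-N|\le C$. Also $N'\ge c/\rho$ on $[\rho_2,\infty)$.

Suppose that $M(t)$ exceeds a large constant. Then at a maximum point of $X$ we have $\rho>\rho_2$, $\rho\ge cR$ and $W_{yy}\le C$. On the cell of this point $1\le\rho\le R$, so $\rho^3\kappa\le C$ there. Since $\iota_\mu$ is bounded, we also have $\mu\le CN(R)\le CM$ on the cell. Using \eqref{Klag} and $dy\le R\,dx$, we obtain at the maximum point
$$
\rho\mu_-+\bar p+|\bar K|\le CR,\qquad|\overline{\mu u_x}|\le C(\Dscr RM)^{1/2}.
$$
The function $M$ is Lipschitz. By \eqref{Weq}, at almost every such time,
$$
M'\le CR-p(cR)+C\Dscr M\le C+C\Dscr M,
$$
because $\gamma_\infty>1$. Gronwall's lemma bounds $M$, and hence $R$.

\step{3. Lower bound.} In cases (A) and (B) we have $\psi(0+)=-\infty$ for the $n$-th problem. It then suffices to note that $\|q\|_{L^2}\le C$ and that $\max\rho$ is at least the mean density.

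In case (C), the functions $\mu$ and $\ell$ are bounded on $(0,\rho_{\max}]$. The functions $\rho\ell q$ and $p-p(\rho_\star)$ are bounded in $L^2(dy)$, the function $q^2$ is bounded in $L^1(dy)$, and $\|\mu u_x\|_{L^2(dy)}\le C\Dscr^{1/2}$. So \eqref{Klag} gives
\begin{equation}\label{barsigma}
\|\bar\sigma\|_{L^\infty}+\|\bar\sigma_y\|_{L^2(dy)}\le C(1+\Dscr^{1/2}).
\end{equation}
We now define $N$ by Lemma~\ref{potential} on $(0,\rho_1]$ and extend it to an increasing function; note that $N(0+)=-\infty$. When the minimum of $X=W-\bar\Sigma$ is below a suitable constant, it is attained where $\rho<\rho_1$. There $\iota_\tau\ge0$ and $W_{yy}\ge-C$, so $D_tX\ge-C(1+\Dscr^{1/2})$. This bounds $X$, and hence $\rho$, from below.
\end{proof}

\begin{proposition}[Smooth approximate solutions]
The $n$-th problem has a smooth solution $(\rho^n,u^n)$ with $\rho^n>0$ on $[0,n]\times\TT_n$.
\end{proposition}

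\begin{proof}
In the variables $(t,y)$, with $v=1/\rho$, $\nu=\rho\mu$ and $\lambda=\rho^5\kappa$, the system reads
$$
v_t=u_y,\qquad u_t=\sigma_y,\qquad\sigma=\nu(v)u_y-\lambda(v)v_{yy}-\tfrac12\lambda'(v)v_y^2-p(1/v).
$$
By Lemma~\ref{bounds} and continuity, we may alter $\nu,\lambda,p$ outside a compact interval of values of $v$. We may thus assume that they are smooth and positive on $\RR$, and constant near $\pm\infty$. We use the Fourier-Galerkin scheme in $y$, for which all the multipliers below are admissible. In this proof, constants depend on $n$ and $\|\cdot\|$ is the $L^2$ norm.

The multiplier $u$ bounds $u,v_y$ in $L^\infty L^2$ and $u_y$ in $L^2L^2$. The multiplier $v_y$ gives
$$
\int\lambda v_{yy}^2=\frac d{dt}\int uv_y+\int u_y^2+\int\big(\nu u_y-\tfrac12\lambda'v_y^2-p\big)v_{yy}.
$$
Since $\|v_y\|_{L^4}^4\le C\|v_y\|^3\|v_{yy}\|$, this bounds $v_{yy}$ in $L^2L^2$.

For $j\ge1$, let $E_j=\frac12\int\big(|\del_y^ju|^2+\lambda|\del_y^{j+1}v|^2\big)$. Then
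$$
E_j'+\int\nu|\del_y^{j+1}u|^2=-\int R_j\,\del_y^{j+1}u+\frac12\int\lambda'u_y|\del_y^{j+1}v|^2,
$$
where $R_j=\del_y^j\sigma-\nu\del_y^{j+1}u+(\lambda\del_y^{j+1}v)_y$. We have $|R_1|\le C|v_y|(1+|u_y|+|v_{yy}|+v_y^2)$. Together with $\|v_y\|_\infty\le C\|v_{yy}\|$ and $\|u_y\|_\infty\le C\|u_{yy}\|$, this gives
$$
E_1'+c\|u_{yy}\|^2\le C(1+\|v_{yy}\|^2)(1+E_1).
$$
Hence $v_y$ is bounded and $u_y$ is bounded in $L^2L^\infty$. For $j\ge2$, the Gagliardo-Nirenberg product estimates then give $\|R_j\|\le C_j(1+\|u_y\|_\infty)(1+E_j^{1/2})$. All the $E_j$ are therefore bounded, and a subsequence of the Galerkin approximations converges to a smooth solution.
\end{proof}

\section{Compactness away from the vacuum}\label{sec3}

We fix $T>0$ and a smooth function $\phi=\phi(x)\ge0$ with compact support in $\DD$, which we regard as a function on $\TT_n$. Double integrals are over $[0,T]\times\TT_n$, and constants may depend on $T$ and $\phi$. Subsequences are extracted diagonally in $T$ and are not relabeled. In estimates for a single approximate solution we drop the superscript $n$.

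\begin{lemma}[Second derivatives of the density]\label{interior}
For every $r>0$, one has $\iint_{\rho\ge r}(q_x^2+q^4)\,dxdt\le C(r)$.
\end{lemma}

\begin{proof}
Let $\zeta(\rho)\in[0,1]$ be smooth, equal to $0$ for $\rho\le r/2$ and to $1$ for $\rho\ge r$. Apply Lemma~\ref{multiplier} with $g=\zeta^4$. Here constants depend on $r$. Since $|\varphi_x-\zeta^4q_x|\le C\zeta^3q^2$, Young's inequality gives
$$
c\int\zeta^4q_x^2\le-\frac d{dt}\int\rho u\zeta^4q+C\Dscr+C\int\zeta^2q^4.
$$
As $q$ vanishes somewhere,
$$
\|\zeta q\|_\infty^2\le C\int\big(\zeta^2|qq_x|+\zeta|q|^3\big)\le C\|\zeta^2q_x\|_{L^2}+C\|\zeta q\|_\infty.
$$
Thus $\int\zeta^2q^4\le C\|\zeta q\|_\infty^2\le C(1+\|\zeta^2q_x\|_{L^2})$. We absorb this term and integrate in time.
\end{proof}

\begin{proposition}[Convergence where the density is positive]\label{conv}
Along a subsequence, $\rho^n$ converges locally uniformly on $[0,\infty)\times\DD$ to a function $\rho$. On compact subsets of $\Omega=\{\rho>0\}$, we have $q^n\to q$ and $u^n\to u$ strongly in $L^2$, and $u^n_x\rightharpoonup u_x$ weakly in $L^2$. In case {\rm(A)}, $\rho>0$ everywhere. In case {\rm(C)}, $u^n\rightharpoonup u$ weakly in $L^2(0,T;H^1_\loc(\DD))$.
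\end{proposition}

\begin{proof}
For each $r>0$, the functions $\max(\rho^n,r)$ are uniformly $\frac12$-H\"older in $x$. Also $\rho^n_t$ is bounded in $L^\infty H^{-1}_\loc$. This gives the uniform convergence.

On a compact rectangle in $\Omega$, the functions $\psi(\rho^n)$ converge uniformly and are bounded in $L^2H^2$ by Lemma~\ref{interior}. Hence $q^n$ converges in $L^2$. On the same rectangle, $u^n$ and $\rho^nu^n$ are bounded in $L^2H^1$, and $(\rho^nu^n)_t$ is bounded in $L^2H^{-2}$. The Aubin-Lions lemma gives the convergence of $u^n$.

Next, some fixed interval carries a mass at least $c>0$ for all $t\le T$. This is clear on the torus. On the line, it follows from
$$
\Big|\frac d{dt}\Big(\int\rho^n\xi^2\,dx\Big)^{1/2}\Big|\le C\|\xi_x\|_\infty,
$$
applied to a cut-off function $\xi(x)$ that is wide and flat enough. So at each time this interval contains a point where $\rho^n\ge c$ and a point where $|u^n|\le C$. The last two claims follow, from the bound on $q^n$ and from the bound $\|u_x^n\|_{L^2}^2\le C\Dscr$ respectively.
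\end{proof}

For the limit, we set
$$
\varpi(r):=\Big(\iint_{0<\rho\le2r}\phi\,(\rho u^2+q^2)\,dxdt\Big)^{1/2}.
$$
By Fatou's lemma and dominated convergence, $\varpi(r)\to0$ as $r\to0$.

\begin{lemma}[Bounded multipliers do not see concentration]\label{tail}
Let $g^n$ satisfy $\iint|g^n|^2dydt\le C_0^2$. Suppose that, for some $r'>0$, the functions $g^n$ are uniformly bounded on $\{\rho^n\le r'\}$. Then
$$
\limsup_{n\to\infty}\iint_{\rho^n\le r}\phi\,\big(|u^n|+|z^n_y|\big)|g^n|\,dydt\le CC_0\,\varpi(r),
$$
with $C$ independent of $r$, of $r'$ and of the uniform bound.
\end{lemma}

\begin{proof}
Let $r''<r'$. Since $\iint_{\rho^n\le r''}\phi\,dydt\le Cr''$, the set $\{\rho^n\le r''\}$ contributes $O(\sqrt{r''})$. For large $n$, the rest of the domain of integration lies in $\{r''/2\le\rho\le2r\}$. There we use the Cauchy-Schwarz inequality and Proposition~\ref{conv}. Finally we let $r''\to0$.
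\end{proof}

\begin{proposition}[Reduction to non-concentration]\label{reduction}
The limit is a finite energy weak solution provided that, for all $T$ and $\phi$,
\begin{equation}\label{NoC}
\lim_{r\to0}\limsup_{n\to\infty}\iint_{\rho^n\le r}\phi\,\big(\rho^n(u^n)^2+(q^n)^2\big)\,dxdt=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{NoC} and Proposition~\ref{conv}, $\sqrt{\rho^n}u^n\to\sqrt\rho u$ and $q^n\to q\one_\Omega$ strongly in $L^2_\loc$. Letting $r\to0$ in $\psi(\max(\rho,r))_x=q\one_{\rho>r}$ shows that $q\one_\Omega=\psi(\rho)_x$. The coefficients $\ell$ and $\iota_\kappa$ are locally bounded along the sequence. So we can pass to the limit in $\rho u$, $\rho u^2$, $p$, and in both terms of \eqref{Kdiv}.

The viscous stress converges weakly on compact subsets of $\Omega$. In case (B) it is uniformly small in $L^2$ near the vacuum, by \eqref{small}. In case (C) it converges weakly in $L^2_\loc$ on the whole domain. The initial conditions follow from \eqref{data}, and the energy inequality from lower semicontinuity.
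\end{proof}

In case (A) the property \eqref{NoC} is trivial. Theorem~\ref{main} therefore follows from the three propositions of the next section.

\section{The vacuum carries no energy}\label{sec4}

\subsection{Comparable viscosity and capillarity}

\begin{proposition}\label{B1}
The property \eqref{NoC} holds in case {\rm(B1)}.
\end{proposition}

\begin{proof}
\step{1. A coercivity estimate.} By \eqref{indices},
\begin{equation}\label{ratio}
c\rho^s\le\mu/\ell\le C\rho^{1-s}\qquad(0<\rho\le\rho_{\max}).
\end{equation}
Take $\varphi=\rho^{s-1}q$ in Lemma~\ref{multiplier}. We have
\begin{equation}\label{twoder}
\varphi_x=\frac{\rho^{s-1}}\ell\big(\ell q_x+(s-1)q^2\big),\qquad
(\rho^{s-1}q^3)_x=\frac{\rho^{s-1}}\ell\big(3\ell q_xq^2+(s-1)q^4\big).
\end{equation}
The second expression has zero integral. Hence
$$
\int K\varphi_x\,dx=\int\frac{\rho^{s-1}}\ell\Big((\ell q_x)^2+\frac{s(1-s)}3q^4\Big)dx\simeq\mathcal J,
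\qquad\mathcal J:=\int\frac{\rho^{s-1}}\ell\big((\ell q_x)^2+q^4\big)dx.
$$
By \eqref{ratio}, $\int\rho^s\ell u_x^2\,dx\le C\Dscr$ and $\int\mu\varphi_x^2\,dx\le C\mathcal J$. Since $s>1/2$, the energy bounds $\int\rho u\varphi\,dx$. Therefore $\mathcal B:=1+\mathcal J+\Dscr$ satisfies $\int_0^T\mathcal B\,dt\le C$.

Integrating the second identity in \eqref{twoder} from a zero of $q$ gives
\begin{equation}\label{angle}
|q|^3\le C\rho^{1-s}\mathcal B.
\end{equation}
This proves the part of \eqref{NoC} that concerns $q$. Moreover, by \eqref{ratio}, the function $S:=K+\mu u_x$ satisfies
\begin{equation}\label{Sbound}
\int\frac{\rho^{s-1}}\ell S^2\,dx\le C\mathcal B.
\end{equation}

\step{2. The averaged stress near the vacuum.} Fix $r>0$. By \eqref{holder}, we may take $m$ so small that $\rho\le2r$ on the cell of any point where $\rho\le r$, and $\rho\ge r/4$ on the cell of any point where $\rho\ge r/2$.

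Let $j(y)$ be the integral in \eqref{Sbound} restricted to the cell of $y$. Then $j\le C\mathcal B$ and $\int j\,dy\le Cm\mathcal B$. By \eqref{Klag}, on this cell $\rho\ell\le(\rho\ell)(y)+Cm\|q\|_\infty$. So, if $\rho(y)\le r$,
$$
|S^m(y)|^2\le\frac Cm\int_{y-m}^{y+m}S^2\,dy'\le Cr^{1-s}\Big(\frac{(\rho\ell)(y)}m+\|q\|_\infty\Big)j(y).
$$
We integrate against $\phi\,dx$, using $\rho\,dx=dy$ and $\ell\le C$ in the first term and \eqref{angle} in the second. This gives $\int_{\rho\le r}\phi|S^m|^2dx\le Cr^{1-s}\mathcal B^{4/3}$. By \eqref{Sbound}, $S$ obeys the same bound. Consequently,
\begin{equation}\label{lowstress}
\iint_{\rho\le r}\phi\,\big(|\sigma|+|\sigma^m|\big)\,dxdt\le Cr^{(1-s)/2}+Cp(2r).
\end{equation}

\step{3. The virial identity.} At fixed $x$ we have $(\Sigma-\Sigma^m)_t=\sigma-\sigma^m-\rho u(u-u^m)$, and $|\Sigma-\Sigma^m|\le C\sqrt m$. Hence
\begin{equation}\label{virial}
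\iint\phi\,\rho u(u-u^m)\,dxdt\le\iint\phi\,(\sigma-\sigma^m)\,dxdt+C\sqrt m.
\end{equation}
Take $\zeta$ as in Lemma~\ref{interior} and set $f=\phi\zeta(\rho)/\rho$. The function $f-f^m$ is supported in a subset of $\{\rho\ge r/4\}$ of bounded mass, and its norm in $L^2(dy)$ is at most $C(r)m$. So Lemma~\ref{interior} gives
$$
\Big|\iint\phi\zeta(\sigma-\sigma^m)\,dxdt\Big|=\Big|\iint\sigma(f-f^m)\,dydt\Big|\le C(r)m.
$$
Likewise $\iint_{\rho>r}\phi\rho|u||u-u^m|\,dxdt\le C(r)m$, because $\int_{\rho\ge r/4}u_y^2\,dy\le C(r)\Dscr$. Combining these bounds with \eqref{lowstress} and \eqref{virial}, we find
$$
\iint_{\rho\le r}\phi\rho u^2\,dxdt\le\iint_{\rho\le r}\phi|u||u^m|\,dydt+C(r)\sqrt m+Cr^{(1-s)/2}+Cp(2r).
$$
Lemma~\ref{tail} applies to $g^n=u^m$, with $C_0$ independent of $m$. We conclude by letting $n\to\infty$, then $m\to0$, and then $r\to0$.
\end{proof}

\subsection{Dominant viscosity}

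\begin{proposition}\label{B2}
The property \eqref{NoC} holds in case {\rm(B2)}.
\end{proposition}

\begin{proof}
Normalize $z(0)=N(0)=0$, where $N$ is given by Lemma~\ref{potential} on $(0,\rho_1]$ and is extended smoothly with $N'\simeq\mu/\rho$. By \eqref{indices}, we have $N\simeq\mu$ and $z\simeq\sqrt\rho\,\ell$ on $(0,\rho_{\max}]$. Both functions lie between two positive powers of $\rho$, uniformly in $n$.

On $(0,\rho_1]$, the function $\tau=dz/dN$ is increasing, so that $z$ is a convex function of $N$. There we also have
\begin{equation}\label{relations}
c\tau\le z/N\le\tau\le1,\qquad\mu_-=\tau\sqrt\rho\,\ell\le Cz,\qquad|(\mu_-)_y|\le C\tau|z_y|.
\end{equation}
The last bound holds because $\mu_-$ has bounded index. Introduce the maximal function
$$
\Mcal(t,y):=\sup_{0<|h|\le m_0}\frac1h\int_y^{y+h}\big(|u|+|z_y|\big)\,dy'.
$$
Then $|u|+|z_y|\le\Mcal$, and $\int\Mcal^2dy\le C$ by the Hardy-Littlewood theorem. Below, $k$ is a large parameter and constants do not depend on it. We write $o(1)$ for any quantity whose upper limit as $n\to\infty$ tends to zero as $k\to\infty$.

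\step{1. Truncation of the effective potential.} Set
$$
V(t,y):=\min_{|h|\le m_0}\big(W(t,y+h)+k|h|\big),\qquad F:=V-\Sigma,\qquad U:=\{F<3/k\}.
$$
The function $F$ is periodic and $F\le N$. Let $(t,y)\in U$, let $h$ be a minimizer, and put $y'=y+h$. Then
\begin{equation}\label{Fform}
F(y)=N(y')+\Sigma(y')-\Sigma(y)+k|h|.
\end{equation}
With \eqref{holder} this gives $N(y')+k|h|\le3/k+C|h|^{1/2}$. Hence
\begin{equation}\label{scales}
|h|\le C/k^2,\qquad N(y')\le C/k,\qquad F(y)\ge-C/k,\qquad z(y)\le C/k.
\end{equation}
In particular $|h|<m_0$, and $\rho(y),\rho(y')\le r_k$, where $r_k\to0$ does not depend on $n$.

As a minimum of a compact family of smooth functions, $V$ is Lipschitz, and it is semiconcave in $y$. So, for each $t$, $V_{yy}$ is a measure whose singular part is non-positive. Its density $\{V_{yy}\}$ is almost everywhere the pointwise second derivative.

At almost every point of $U$, the function $V$ is differentiable, and twice differentiable in $y$. The smooth function $W(\cdot,\cdot+h)+k|h|$ touches it from above there, so
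$$
D_tV(y)=D_tW(y'),\qquad V_y(y)=W_y(y'),\qquad\{V_{yy}\}(y)\le W_{yy}(y').
$$
Minimality in $h$ gives $|V_y|\le k$. If $h\ne0$, it also gives $W_{yy}(y')\ge0$. In that case the function $W(t,y')+k|\cdot-y'|$, which is affine near $y$, touches $V(t,\cdot)$ from above as well, so $\{V_{yy}\}(y)\le0$. Since $\iota_\tau\ge0$, the equation \eqref{Weq} at $y'$ yields, whether or not $h=0$,
\begin{equation}\label{super}
D_tV\ge\rho\mu_-\{V_{yy}\}-p(r_k)\qquad\text{almost everywhere in }U.
\end{equation}

\step{2. Bounds by the maximal function.} We claim that, almost everywhere in $U$,
\begin{equation}\label{maxbounds}
\tau|V_y|\le C\Mcal,\qquad kz|F_y|\le C\Mcal,\qquad\text{and}\qquad F<0\ \Rightarrow\ \Mcal>k.
\end{equation}
By \eqref{Fform}, $F(y)\ge N(y')+(k-\Mcal)|h|$, which proves the last assertion. For the first two we note that $F_y=V_y-u$, and we distinguish three cases.
\begin{itemize}
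\item If $\Mcal\ge k/2$, they follow from $|V_y|\le k$, $\tau\le1$ and $z\le C/k$.
\item If $h=0$, then $F=N<3/k$ and $F_y=N_y$. So $\tau|V_y|\le|u|+|z_y|$ and $kz|F_y|\le kN\tau|N_y|\le3|z_y|$.
\item If $\Mcal<k/2$ and $h\ne0$, then $N(y)-N(y')\ge F(y)-N(y')\ge k|h|/2$. Since $z/N$ is increasing,
$$
\Mcal|h|\ge z(y)-z(y')\ge\frac{z(y)}{N(y)}\big(N(y)-N(y')\big)\ge c\,\tau(y)\,k|h|.
$$
Thus $k\tau\le C\Mcal$. By \eqref{scales} it follows that $z(y)\le\tau(y)N(y')+\Mcal|h|\le C\Mcal/k^2$. We conclude because $|F_y|\le2k$.
\end{itemize}

\step{3. Localization of the momentum flux.} Let $\Theta$ be smooth, concave and non-decreasing, with $\Theta(F)=F$ for $F\le1/k$, $\Theta'=0$ for $F\ge2/k$, and $|\Theta''|\le Ck$. The cut-off $\theta:=\Theta'(F)\in[0,1]$ is supported in $U$, and $|\Theta(F)|\le C/k$.

Choose $r_k'>0$, independent of $n$, with $N(r'_k)\le1/k$. On $\{\rho\le r_k'\}$ we have $\theta=1$ and $\Theta''(F)=0$. By Lemma~\ref{tail},
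$$
\mathcal R:=\iint_{\rho\le r_k}\phi\,(|u|+|z_y|)\,g\,dydt=o(1),\qquad\text{where }g:=\min(\Mcal,k)+\Mcal\,\one_{\rho>r'_k}.
$$

From $D_tF=D_tV-\sigma$ and $D_tF=F_t+\rho u(V_y-u)$ we deduce
$$
\theta\,(\rho u^2-\sigma)=\Theta(F)_t-\theta D_tV+\theta\rho uV_y.
$$
By \eqref{Kdiv} and \eqref{indices}, $-\sigma\ge\frac14q^2-(\ell q)_x-\mu u_x$ on $U$. By \eqref{small}, $\iint\phi\theta\mu|u_x|\,dxdt=o(1)$. Therefore
\begin{equation}\label{localized}
\iint_{\rho\le r_k'}\phi\,\big(\rho u^2+\tfrac14q^2\big)\,dxdt\le o(1)+I_1+I_2+I_3,
\end{equation}
where
$$
I_1=\iint\phi\theta(\ell q)_x\,dxdt,\qquad I_2=-\iint\phi\theta D_tV\,dxdt,\qquad I_3=\iint\phi\theta uV_y\,dydt.
$$

\step{4. The terms $I_1$ and $I_2$.} We have $|\ell q|\le Cz|z_y|$. So \eqref{small} and \eqref{maxbounds} give
$$
I_1=-\iint\phi_x\theta\ell q\,dxdt-\iint\phi\,\Theta''(F)F_y\,\ell q\,dydt\le o(1)+C\mathcal R.
$$
By \eqref{super} and the sign of the singular part of $V_{yy}$,
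$$
I_2\le Cp(r_k)+\iint(\phi\theta\mu_-)_yV_y\,dydt.
$$
We treat the three factors in turn, using \eqref{relations} and \eqref{maxbounds}. The derivative of $\phi$ contributes at most
$$
C\Big(\sup_{\rho\le r_k}\ell\Big)\iint|\phi_x|\sqrt\rho\,\Mcal\,dxdt=o(1).
$$
The derivative of $\mu_-$ contributes at most $C\mathcal R$, since $|(\mu_-)_yV_y|\le C|z_y|\min(\Mcal,k)$. For the derivative of $\theta$ we use the concavity of $\Theta$:
$$
\theta_y\mu_-V_y=\Theta''(F)\mu_-F_y(F_y+u)\le|\Theta''(F)|\,\mu_-|F_y||u|\le Cg|u|.
$$
Hence $I_2\le o(1)+C\mathcal R$.

\step{5. The term $I_3$.} Let $\tilde u$ be the truncation of $u$ at the levels $\pm k$, and write
$$
uV_y=(u-\tilde u)V_y+\tilde uu+\tilde uF_y.
$$
On $U$, the first two terms are bounded by $|u|\min(\Mcal,k)$. On $\{F<0\}$, the third is bounded by $2k|u|=2|u|\min(\Mcal,k)$, by \eqref{maxbounds}. So, with $F_+=\max(F,0)$,
$$
I_3\le C\mathcal R+\iint\phi\,\tilde u\,\Theta(F_+)_x\,dxdt
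=C\mathcal R-\iint\Theta(F_+)\big(\phi\tilde u_x+\phi_x\tilde u\big)\,dxdt.
$$
Now $0\le\Theta(F_+)\le\min(N,2/k)\le C\sqrt{\mu/k}$. The term containing $\tilde u_x$ is therefore $O(k^{-1/2})$.

In the last term, $\Theta(F_+)|\tilde u|\le2$. On the vacuum of the limit, $N(\rho^n)\to0$. On $\Omega$, $u^n$ converges locally in measure to the limit velocity, which we denote here by $u^\infty$. So the upper limit of this term as $n\to\infty$ is at most
$$
2\iint_\Omega|\phi_x|\min\big(|u^\infty|/k,1\big)\,dxdt,
$$
which tends to zero as $k\to\infty$.

The right-hand side of \eqref{localized} is thus $o(1)$, and \eqref{NoC} follows.
\end{proof}

\subsection{Non-degenerate viscosity}

\begin{proposition}\label{C}
The property \eqref{NoC} holds in case {\rm(C)}.
\end{proposition}

\begin{proof}
Since $u^n$ is bounded in $L^2H^1_\loc$, we have $\iint_{\rho\le r}\phi\rho u^2\,dxdt\le Cr$. It remains to treat $q$. Unless indicated otherwise, integrals in this proof are with respect to $dy$.

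\step{1. A weighted energy.} Let $A(\rho)$ satisfy $A'=\mu/\rho$. It maps $(0,\infty)$ onto $\RR$. Set $X:=A+\Sigma-\bar\Sigma$ and $w:=u-\bar u$, so that
$$
X_y=A_y+w,\qquad D_tX=K-P,\qquad P:=p+\bar\sigma.
$$
We have $z_y=\sqrt\eps A_y$. So \eqref{Klag} gives
$$
K=a\big(A_{yy}+bA_y^2\big),\qquad a:=\rho^2\ell^2/\mu,\qquad b:=\iota_\eps/(2\mu).
$$
Put $\mu_0=\mu(0+)$, and note that $\alpha=0$. As $\rho\to0$,
$$
b\to b_0:=\frac{3+\beta}{2\mu_0}>0,\qquad\frac{d\log a}{dA}\to2b_0+\frac1{\mu_0}.
$$

By \eqref{barS}, $\varrho:=A^{-1}(X)$ satisfies $\varrho\simeq\rho$. For $\delta\in(0,1/2)$ and $r\in(0,1)$, define
$$
H=H(X):=\eps(\varrho)(1+\varrho/r)^{-\delta},\qquad h:=\frac{H'}{2H},\qquad\mathcal F:=\frac12\int HX_y^2.
$$
Then $H\simeq\eps(\rho)(1+\rho/r)^{-\delta}$ and $h=b(\varrho)+O(\delta)$. Since $\eps\le C\sqrt\rho$, we also have $H\le Cr^\delta$. An integration by parts gives
\begin{equation}\label{Fprime}
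\mathcal F'=-\int H\big(X_{yy}+hX_y^2\big)K-\int H\big(hX_y^2P+X_yP_y\big).
\end{equation}
We have $|p_y|\le C(|X_y|+|w|)$. By \eqref{barsigma}, the last term in \eqref{Fprime} is therefore at most $C(1+\Dscr)(\mathcal F+r^\delta)$.

\step{2. The capillary term.} Let $Q:=A_{yy}+b_0A_y^2$. Choose $\rho_\delta>0$ small, independently of $r$, and set $E:=\delta+\one_{\rho>\rho_\delta}$. With constants independent of $r$ and $\delta$,
$$
K/a=Q+O(EA_y^2),\qquad X_{yy}+hX_y^2=Q+O\big(EA_y^2+|w_y|+w^2/\delta\big).
$$
The first term on the right of \eqref{Fprime} is therefore at most
\begin{equation}\label{firstterm}
\int Ha\Big(-\tfrac12Q^2+CE^2A_y^4+Cw_y^2+Cw^4/\delta^2\Big).
\end{equation}
To absorb $A_y^4$ we argue as in Bernis' inequality \cite{Bernis}:
$$
0=\int(HaA_y^3)_y=\int Ha\Big(3A_y^2Q+\big(b_0+\mu_0^{-1}+O(E)\big)A_y^4+2hwA_y^3\Big).
$$
For small $\delta$, Young's inequality gives
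$$
\int HaA_y^4\le C\int Ha\big(Q^2+w^4+\one_{\rho>\rho_\delta}A_y^4\big),
$$
with $C$ independent of $\delta$. We can thus fix $\delta$ so small that \eqref{firstterm} is at most
$$
Cr^\delta\int a\big(w_y^2+w^4+\one_{\rho>\rho_\delta}A_y^4\big).
$$

This integral is bounded in $L^1(0,T)$. Indeed, its last term is controlled by Lemma~\ref{interior}, and $\int aw_y^2\le C(1+\Dscr)$. For the middle term, \eqref{Klag} gives $|(\rho\ell u)_y|\le C(|qu|+|u_x|)$. Integrating over a cell yields $\|\rho\ell u\|_\infty\le C(1+\Dscr^{1/2})$. Hence $\int aw^4\le C\|\rho\ell w\|_\infty^2\le C(1+\Dscr)$.

\step{3. Conclusion.} By Gronwall's lemma, $\mathcal F(t)\le C(\mathcal F(0)+r^\delta)$ for $t\le T$. Since $q^2dx=\eps A_y^2dy$, this implies
$$
\sup_{t\le T}\int_{\rho^n\le r}(q^n)^2\,dx\le C\int(1+\rho_0^n/r)^{-\delta}(q^n_0)^2\,dx+Cr^\delta.
$$
We let $n\to\infty$, using \eqref{data}, and then $r\to0$. The right-hand side tends to zero, because $q_0=0$ almost everywhere on $\{\rho_0=0\}$.
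\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Stationary drops and the remaining exponents}\label{sec5}

The positivity of the approximate solutions was used in an essential way, because finite energy weak solutions do not form a closed set.

\begin{proposition}[Lack of weak stability]
Consider power laws with $\beta>-2$ on the torus. There are stationary weak solutions $(\rho_j,0)$ with bounded energy such that $\rho_j\to\rho$ uniformly, while $(\rho,0)$ is not a weak solution. The effective dissipation $\int_{\rho_j>0}\mu\kappa\rho_j^{-3}(\del_x\rho_j)^4\,dx$ is finite if and only if $\beta<2\alpha-4$.
\end{proposition}

\begin{proof}
For $h>0$ with $p(h)<1$, let
$$
Y_h(\rho):=1+\Pi(\rho)-(1+\Pi(h))\rho/h.
$$
This function is convex, with $Y_h(0)=1$, $Y_h(h)=0$ and $Y_h'(h)=(p(h)-1)/h<0$. The equation $q^2/2=Y_h(\rho)$ therefore defines a symmetric drop of height $h$. Its width $\sqrt2\int_0^h\sqrt{\kappa/Y_h}\,d\rho$ is continuous in $h$ and tends to $0$ with $h$.

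Inside the drop, $K=\rho Y_h'-Y_h=p-1$, and $\ell q$ vanishes at its two ends. Any chain of drops covering the torus thus satisfies $K-p=-1$ in the sense of distributions, and is a stationary weak solution with $q^2\le2$.

Fix one drop of width less than $1$, and fill its complement with $j$ identical drops. In the limit $j\to\infty$ only the fixed drop remains. Then $K-p$ equals $-1$ on the drop and $0$ outside, so it is not constant.

Near the end of a drop $q^2\to2$, so the dissipation integral behaves like $\int_0\rho^{\alpha-3-\beta/2}d\rho$.
\end{proof}

When $\beta>2\alpha-4$, a non-zero value of $q$ at the vacuum has infinite effective dissipation, and this is what \eqref{angle} exploits. Below the line $\beta=2\alpha-4$ this mechanism disappears. The example does not disprove existence, and we do not know whether Theorem~\ref{main} holds in the sector $-2<\beta\le2\alpha-4$.

\end{document}
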